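\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\algrule}{\par\noindent\rule{\textwidth}{0.5pt}\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Recovery of Stochastic Koopman Eigenvalues\\ without Invariant Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
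\maketitle

\begin{abstract}
We determine how accurately isolated eigenvalues of the stochastic Koopman operator can be computed from noisy measurements along one trajectory. The noise resistant Dynamic Mode Decomposition (DMD) of Wanner and Mezi\'c requires observables that span a finite dimensional invariant subspace, and it is in general biased without one. We remove this requirement by weighting the time delays of the dual observable. If the rest of the spectrum lies in a set $E$ inside the unit disc, the weighted algorithm recovers a simple visible eigenvalue $\lambda$ from $n$ samples with error of order $n^{-h(\lambda)/2}$, where $h$ is the harmonic measure of the unit circle relative to $E$. We prove that no estimator has a better rate. One scalar observable suffices, and the number of eigenvalues need not be known. A second algorithm, which has no tuning parameters, finds all visible eigenvalues beyond the essential spectral radius and produces no spurious ones in that region. For a compact operator its error at each simple nonzero visible eigenvalue is at most $n^{-1/2+o(1)}$.
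\end{abstract}

\section{Introduction}

A complex random system is often known only through the record of a few imprecise sensors. Its frequencies and relaxation rates are eigenvalues of the stochastic Koopman operator, which describes the expected evolution of functions of the state. It is natural to ask which of these eigenvalues such a record determines, and how long the record must be.

The operator approach goes back to \cite{Koopman}, and its use for decomposing data to \cite{Mezic2005}. The standard numerical tools are Dynamic Mode Decomposition (DMD) \cite{Schmid}, its extended form \cite{Williams}, and Hankel DMD, which builds the observables from time delays \cite{Arbabi,Nelly}. Measurement noise biases these methods, and corrections were given in \cite{Dawson,Hemati,Takeishi}. Wanner and Mezi\'c \cite{WM} treated noise and time delays together by correlating the data with a second, ``dual'' observable. Their main result is that the resulting matrix converges to a restriction of the Koopman operator, provided the means of the observables span a finite dimensional invariant subspace. They give no rate. The hypothesis is also a strong one, since it asks each sensor to be a finite combination of generalized eigenfunctions.

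Later work has relaxed invariance when a dictionary or a kernel can be evaluated on the state. Residual methods control spectral pollution \cite{Colbrook,Herwig}; the stochastic residual in \cite{Colbrook} uses several successors of the same state. Eigenvalue rates for kernel estimators of reversible systems are proved in \cite{Kostic}, and finite data bounds for the Galerkin matrix in \cite{Fassler}. Filtered EDMD \cite{CMT} preserves the eigenpairs already contained in a noninvariant dictionary, with convergence under independent noiseless sampling. A parametric lower bound for a finite dimensional model appears in \cite{Dhor}. For partially observed systems, \cite{Chekroun} studies the resonances of a reduced operator, which generally differ from those of the full one. These results do not give convergence to the true eigenvalues from one noisy sensor outside an invariant subspace.

Our problem is also one of locating the poles of a function from inexact Taylor coefficients. With exact coefficients this is the subject of the theorem of de Montessus de Ballore \cite{Baker}. Miller \cite{Miller} stabilized the inexact problem by seeking the fewest poles compatible with the data and a global bound. Recent deterministic analyses that allow a background term include \cite{Katz,Deng}. H\"older exponents of the kind found below are familiar in analytic continuation \cite{Trefethen}. We also draw on weighted instrumental variables \cite{Stoica}, on the use of long lags to suppress fast processes \cite{Prinz}, and on the principle that one extremal problem governs both upper and lower risk bounds \cite{Donoho}.

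In this paper we prove convergence with no invariance assumption on the observables, and we find the optimal rate. Suppose that all but finitely many points of the spectrum lie in a set $E$ inside the unit disc. Let $h$ be the harmonic function outside $E$ that equals $0$ on $\partial E$ and $1$ on the unit circle. A weighted form of the algorithm of \cite{WM} converges almost surely, and it estimates a simple eigenvalue $\lambda$ with error of order $n^{-h(\lambda)/2}$ (Theorem \ref{th:main}). This rate is minimax, with no logarithmic gap (Theorem \ref{th:lower}). When $E$ is the disc of radius $r$ about the origin, it reads
\[
n^{-\frac12\left(1-\frac{\log|\lambda|}{\log r}\right)}.
\]
This exponent can be reached, up to $o(1)$, without knowing $r$ or the number of eigenvalues (Theorem \ref{th:adapt}). The operator need not be normal or compact. To our knowledge these statistical results are new. The paper is organized as follows. We first fix the setting and estimate time averages, and then show two ways in which a fixed dual observable fails. Next we introduce the weighted algorithm, prove its convergence, and apply it to the delays of a single observable. We end with the lower bound and two examples.

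\section{Preliminaries}

Let $T_t$ be i.i.d.\ random maps of a Polish space $M$ with an ergodic stationary probability measure $\mu$. Let $(x_t)_{t\in\mathbb Z}$ be the stationary Markov process with $x_{t+1}=T_tx_t$. The stochastic Koopman operator
\[\K f(x)=\E f(T_0x)\]
is a contraction on $L^2(\mu)$. We write $L^2_0$ for the functions of mean zero. Measurement noise is modeled by an i.i.d.\ sequence $(\xi_t)$ independent of $(x_t)$. The joint process $(x_t,\xi_t)$ is then ergodic.

Matrix norms are operator norms, except for the Frobenius norm $\|\cdot\|_F$. The letter $C$ denotes constants that do not depend on $n$ or on the algorithm parameters. For a polynomial $q=\sum q_jz^j$ and a sequence $(X_j)$, we write
\[X[q]=\sum_jq_jX_j,\]
and $\|q\|_1$, $\|q\|_2$ denote the norms of the coefficient sequence.

\subsection{Noisy and Dual Observables}

\begin{definition}
Fix $d\ge0$. A \emph{noisy observable} $\hat\bff(t)\in\C^k$ is a fixed square integrable function of $(x_s,\xi_s)_{t\le s\le t+d}$. A \emph{dual observable} $\hat\bg(t)\in\C^l$ is a fixed square integrable function of $x_t$ and $(x_s,\xi_s)_{t-d\le s<t}$. Their means are $\bff(x)=\E[\hat\bff(t)\mid x_t=x]$ and $\bg(x)=\E[\hat\bg(t)\mid x_t=x]$.
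\end{definition}

This includes measurement noise, time delays, and nonlinear functions of past measurements. For $j\ge0$, the variables $\hat\bff(t+j)$ and $\hat\bg(t)$ are conditionally independent given $x_t$. Therefore
\begin{equation}\label{eq:corr}
\bC_j:=\E\,\hat\bff(t+j)\hat\bg(t)^*=\int_M(\K^j\bff)\,\bg^*\,d\mu .
\end{equation}
The algorithms use the data only through the time averages
\[\hat\bC_j=\frac1n\sum_{t=0}^{n-1}\hat\bff(t+j)\hat\bg(t)^*.\]

\subsection{Convergence of Time Averages}

We use two sampling conditions, the second of which implies the first:
\begin{align}
\E\|\hat\bC_j-\bC_j\|_F^2&\le\Gamma(j+1)/n&&\text{for all $n$ and $j$},\tag{S}\\
\E\|\hat\bC[q]-\bC[q]\|_F^2&\le\Gamma\|q\|_2^2/n&&\text{for all $n$ and all polynomials $q$}.\tag{S$'$}
\end{align}
Both follow from familiar hypotheses by standard arguments.

\begin{lemma}\label{le:sampling}
(a) If $I-\K$ is invertible on $L^2_0$ and $\hat\bff,\hat\bg$ have finite fourth moments, then (S) holds.

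(b) Let $\hat\bff,\hat\bg$ have mean zero. If the joint cumulants of orders two and four of their components and conjugates are absolutely summable, then (S$'$) holds with $\Gamma$ depending only on these sums and on $k,l$. The sums are finite if $\hat\bff,\hat\bg$ have sixth moments and $\K$ has spectral radius less than $1$ on $L^2_0$.
\end{lemma}

\begin{proof}
(a) Let $H_t$ be an entry of $\hat\bff(t+j)\hat\bg(t)^*-\bC_j$ and let $w=j+2d+1$. Define $a,b\in L^2_0$ by $a(x)=\E[H_0\mid x_{-d}=x]$ and $b(x)=\E[H_0\mid x_{j+d+1}=x]$. The Markov property gives $\E H_s\bar H_0=\langle\K^{s-w}a,b\rangle$ for $s\ge w$. On $L^2_0$ we have
\[\sum_{s=w}^{n-1}(n-s)\K^{s-w}=\sum_{p=1}^{n-w}(I-\K^p)(I-\K)^{-1}.\]
Hence $\E|\sum_{t<n}H_t|^2\le n\big(2w+4\|(I-\K)^{-1}\|\big)\E|H_0|^2$, and $\E|H_0|^2$ is bounded uniformly in $j$.

(b) This is Bartlett's computation \cite{Brillinger}. The covariance of an entry of $\hat\bff(t+j)\hat\bg(t)^*$ with the same entry of $\hat\bff(s+j')\hat\bg(s)^*$ is a fourth cumulant plus two products of covariances. Its absolute sum over $(s,j')$ is therefore bounded uniformly in $(t,j)$, and Schur's test gives (S$'$).

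For the last claim, order the times in a cumulant and split them at the largest gap $u>2d$. As in (a), each moment differs from the product of its left and right factors by at most $C\|\K^{u-2d-1}\|_{L^2_0}$. The cumulant formed from the factored moments is zero. The cumulants thus decay geometrically in $u$, and only $O(u^2)$ of them have largest gap $u$.
\end{proof}

By ergodicity and the Fredholm alternative, $I-\K$ is invertible on $L^2_0$ whenever the essential spectral radius of $\K$ is less than $1$. Mean zero can be arranged by differencing consecutive samples.

Given an integer $L$, we measure the sampling error by
\[\varepsilon_n^2=\sum_{j=0}^{3L}\|\hat\bC_j-\bC_j\|_F^2 .\]

\begin{lemma}\label{le:eps}
Suppose (S) holds and $L=\lceil\log^2n\rceil$. Then $n\,\E\varepsilon_n^2=O(\log^4n)$, and $\sqrt n\,\varepsilon_n=o(\log^4n)$ almost surely.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second we use the Rademacher--Menshov argument. For $n\le2^p$, the sum $n(\hat\bC_j-\bC_j)$ consists of at most $p+1$ dyadic blocks. Stationarity, (S) and the Cauchy--Schwarz inequality give
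\[\E\max_{n\le2^p}\|n(\hat\bC_j-\bC_j)\|_F^2\le(p+1)^2\,\Gamma(j+1)2^p.\]
Let $Y_p$ be the maximum of $n\varepsilon_n^2$ over $2^{p-1}<n\le2^p$. Summing over the $O(p^2)$ lags gives $\E Y_p=O(p^6)$. So $\sum p^{-8}Y_p<\infty$ almost surely.
\end{proof}

\section{Failure of a Fixed Dual Observable}\label{se:fail}

The noise resistant DMD matrix of \cite{WM} is $\hat\bC_1\hat\bC_0^\dagger$. Its Hankel version starts from a scalar signal $y(t)$ with mean function $f$. It takes $y(t),\dots,y(t+k-1)$ as the observable and $y(t-1),\dots,y(t-k)$ as the dual. Then $\hat\bC_0\to(c_{i+j})$ and $\hat\bC_1\to(c_{i+j+1})$, where $c_j=\langle\K^{j+1}f,f\rangle$ and $0\le i,j<k$.

The first failure is a bias. Let $x_{t+1}=\alpha x_t+e_{t+1}$ with $0<\alpha<1$ and standard normal $e_t$, and let $f=\operatorname{sign}x$. The Hermite expansion of $f$ gives $c_j=\int s^j\,d\nu(s)$, where $\nu$ is a positive measure with atoms at $\alpha,\alpha^3,\alpha^5,\dots$. Every eigenvalue of the limiting matrix has the form $\int s|q|^2d\nu/\int|q|^2d\nu$ for a polynomial $q\ne0$. It is therefore strictly smaller than $\alpha$. The leading eigenvalue is missed for every $k$.

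The second failure cannot be repaired by any method. Take distinct nonzero $\alpha,\beta\in(-1,1)$, and let
\[u_{t+1}=\alpha u_t+e_{t+1},\qquad v_{t+1}=\beta v_t+e_{t+1},\qquad f=\frac{(1-\alpha\beta)u-(1-\beta^2)v}{\alpha-\beta}.\]
The functions $f$ and $\K f$ span an invariant plane with eigenvalues $\alpha$ and $\beta$. However, $\langle v,f\rangle=0$, and a short computation gives $\langle\K^jf,f\rangle=\alpha^j/(1-\alpha^2)$ for all $j\ge0$. The law of the Gaussian process $f(u_t,v_t)$ thus does not depend on $\beta$.

This example meets the hypotheses of the Hankel corollary in Section 6 of the arXiv version of \cite{WM}, although $(c_{i+j})$ has rank one. That corollary, like any result of this kind, needs a condition that the eigenvalues be visible to the dual observable. We include one below.

\section{Weighted Noise Resistant DMD}

\subsection{Splitting the Spectrum}

Let $\D$ be the open unit disc and $\T$ its boundary. Let $E\subset\D$ be a union of finitely many disjoint closed Jordan domains with smooth boundary $\gamma$. Let $\sigma$ be normalized arc length on $\gamma$, and let $\|\cdot\|_\sigma$ be the $L^2(\sigma)$ norm. We denote by $h$ the harmonic function on $\D\setminus E$ with boundary values $0$ on $\gamma$ and $1$ on $\T$. If $E=\{|z|\le r\}$, then $h$ is
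\[h_r(z)=1-\frac{\log|z|}{\log r}.\]

\begin{definition}\label{de:split}
The correlations \emph{split} with matrix $\bK\in\C^{k\times k}$ and bound $B$ if
\begin{equation}\label{eq:split}
\bC_j=\bK^jD+\int_\gamma w^jU(w)\,d\sigma(w),\qquad j\ge0,
\end{equation}
where $\bK$ has no eigenvalue in $E$, the matrix $[D,\bK D,\dots,\bK^{k-1}D]$ has rank $k$, and $\int\|U\|_F^2\,d\sigma\le B^2$.
\end{definition}

The rank condition is the visibility requirement. The next proposition shows that a splitting constrains only the spectral projections of the observables. The observables themselves may generate an infinite dimensional space.

\begin{proposition}\label{pr:split}
Suppose the spectrum of $\K$ lies in the interior of $E$, apart from finitely many eigenvalues outside $E$. Let $\Pi$ be the Riesz projection for these eigenvalues. Suppose the components of $\Pi\bff$ form a basis of an invariant subspace $\mathscr F$, and that no eigenfunction in $\mathscr F$ is orthogonal to all components of $\bg$. Then the correlations split, and $\bK$ is the matrix of $\K|_{\mathscr F}$ in this basis.
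\end{proposition}

\begin{proof}
We have $\K^j\Pi\bff=\bK^j\Pi\bff$ and $\K^j(I-\Pi)=\frac1{2\pi i}\oint_\gamma w^j(w-\K)^{-1}dw$. Substituting in (\ref{eq:corr}) gives (\ref{eq:split}) with $D=\int(\Pi\bff)\bg^*d\mu$ and a bounded $U$. If the rank condition failed, $\bK$ would have a left eigenvector $v^T$ with $v^TD=0$. Then $v^T\Pi\bff$ would be an eigenfunction orthogonal to $\bg$.
\end{proof}

For an eigenvalue $\lambda$ of $\bK$, let $P_\lambda$ be its spectral projection and $m_\lambda$ the size of its largest Jordan block. The sequence $\bC_j$ is bounded, so (\ref{eq:split}) and the rank condition show that $\bK$ is power bounded. Hence $|\lambda|\le1$, and $m_\lambda=1$ if $|\lambda|=1$.

\subsection{The Weighted Algorithm}

Applying a polynomial filter $q$ to the correlations gives
\[\hat\bC[q]=q(\bK)D+\int qU\,d\sigma+(\hat\bC-\bC)[q].\]
The second term is controlled by $\|q\|_\sigma$, and the third by $\|q\|_2$ times the noise level. For $\tau>0$ we therefore use the Hilbert norm
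\[N(q)^2=\|q\|_\sigma^2+\tau^2\|q\|_2^2 .\]

\algrule
Algorithm 1: Weighted Noise Resistant DMD
\algrule
Let $E$, an integer $L$, and $\tau>0$ be given.\\
1: Compute $\hat\bC_0,\dots,\hat\bC_L$.\\
2: Choose an $N$-orthonormal basis $p_0,\dots,p_{L-1}$ of the polynomials of degree less than $L$.\\
3: Form the block rows
\[G_0=\begin{bmatrix}\hat\bC[p_0]&\cdots&\hat\bC[p_{L-1}]\end{bmatrix},\qquad
G_1=\begin{bmatrix}\hat\bC[zp_0]&\cdots&\hat\bC[zp_{L-1}]\end{bmatrix}.\]
4: Return $A=G_1G_0^\dagger$, its eigenvalues, and its right eigenvectors (the dynamic modes).
\algrule

For $L=1$ this is the algorithm of \cite{WM}. For $E=\{|z|\le r\}$ one can take $p_j=z^j/\sqrt{r^{2j}+\tau^2}$, so that the $j$th delay of the dual observable is simply given a weight.

\begin{theorem}\label{th:main}
Suppose the correlations split with matrix $\bK$ and (S) holds. Let $A_n$ be the output of Algorithm 1 with $L=\lceil\log^2n\rceil$ and $\tau=n^{-1/2}$. Let $\lambda$ be an eigenvalue of $\bK$, and put $m=m_\lambda$.
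\begin{enumerate}
\item[(i)] Almost surely, $A_n\to\bK$ and
\[\|(A_n-\bK)P_\lambda\|=O\big(n^{-h(\lambda)/2}\log^{2m+2}n\big).\]
The eigenvalues of $A_n$ that tend to $\lambda$ have error $O(n^{-h(\lambda)/(2m)}\log^4n)$.
\item[(ii)] If (S$'$) holds and $m=1$, both errors are $O(n^{-h(\lambda)/2})$ in probability.
\end{enumerate}
\end{theorem}

Each eigenvalue has its own exponent, so one close to $E$ does not slow the convergence of the others.

\subsection{Proof of Convergence}

The rate comes from the extremal problem
\[\chi_p(\lambda)=\min\{N(q):\ \deg q\le p,\ q(\lambda)=1\}.\]

\begin{lemma}\label{le:chi}
Let $0<\tau\le1$ and $\lambda\in\bar\D\setminus E$.
\begin{enumerate}
\item[(a)] If $|\lambda|<1$, then $\tau^{h(\lambda)}|q(\lambda)|\le CN(q)$ for every polynomial $q$.
\item[(b)] If $p\ge C\log(2/\tau)$, then $\chi_p(\lambda)\le C\tau^{h(\lambda)}$.
\end{enumerate}
The constants are uniform for $\lambda$ in compact subsets of $\D\setminus E$.
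\end{lemma}

\begin{proof}
Let $|\lambda|<1$, and let $G$ be analytic in $\D\setminus E$ and continuous on its closure. Then $\log|G(\lambda)|$ is at most the integral of $\log|G|$ against harmonic measure at $\lambda$. This measure gives mass $h(\lambda)$ to $\T$ and has bounded density with respect to arc length. Jensen's inequality, applied on $\T$ and on $\gamma$ separately, yields the two constants estimate
\begin{equation}\label{eq:two}
|G(\lambda)|\le C\,\|G\|_{L^2(\T)}^{h(\lambda)}\,\|G\|_\sigma^{1-h(\lambda)}.
\end{equation}
Taking $G=q$ proves (a).

For (b), let $q$ be the minimizer and $\chi=\chi_p(\lambda)\le N(1)\le\sqrt2$. The minimizer is $N$-orthogonal to the polynomials of degree at most $p$ that vanish at $\lambda$. Put $u=\bar q/\chi$ and $v_j=\tau\bar q_j/\chi$. Then $\|u\|_\sigma^2+\sum|v_j|^2=1$, and
\[\chi\lambda^j-\int w^ju\,d\sigma=\tau v_j,\qquad0\le j\le p.\]
For every $j\ge0$, the left side is the coefficient of $z^{-j-1}$ in
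\[F(z)=\frac{\chi}{z-\lambda}-\int\frac{u(w)}{z-w}\,d\sigma(w).\]
It is also at most $C\rho^j$ in modulus, where $\rho<1$ bounds $|w|$ on $\gamma\cup\{\lambda\}$. Hence $\|F\|_{L^2(\T)}\le\tau+C\rho^p\le C\tau$.

The Cauchy integral of a smooth density on a smooth curve extends continuously to each side of the curve, and the map from the density to these boundary values is bounded on $L^2$ \cite{Bell}. So $G=(z-\lambda)F$ satisfies $\|G\|_\sigma\le C$ and $G(\lambda)=\chi$. Now (\ref{eq:two}) gives (b). If $|\lambda|=1$, use $q=(z/\lambda)^p$ instead.
\end{proof}

Let $\Phi=\begin{bmatrix}p_0(\bK)D&\cdots&p_{L-1}(\bK)D\end{bmatrix}$. This is what $G_0$ would be with no remainder and no sampling error. The next lemma isolates one eigenvalue at a time.

\begin{lemma}\label{le:isolate}
There is $C_0$, depending only on $\bK$, $D$ and $E$, such that for $L\ge k$ and every matrix $X$ with $k$ columns,
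\[\|XP_\lambda\|\le\kappa_\lambda\|X\Phi\|,\qquad\text{where }\ \kappa_\lambda=C_0L^{m_\lambda-1}\chi_{L-k}(\lambda).\]
\end{lemma}

\begin{proof}
Expanding a polynomial $s$ of degree less than $L$ in the basis $p_j$ gives
\begin{equation}\label{eq:expand}
\|Xs(\bK)D\|\le\|X\Phi\|\,N(s).
\end{equation}
Let $q$ attain $\chi_{L-k}(\lambda)$, let $m=m_\lambda$, and let $b_0=1,b_1,\dots$ be the Taylor coefficients of $1/q$ at $\lambda$.

We claim that $|b_i|\le CL^{m-1}$ for $i<m$. Only the case $m>1$ needs proof, and then $\delta=\operatorname{dist}(\lambda,\gamma\cup\T)>0$. Suppose $q(\zeta)=0$ with $|\zeta-\lambda|<\delta/2$. The factor $(\lambda-\zeta)/(z-\zeta)$ equals $1$ at $\lambda$ and has modulus less than $1$ on $\gamma\cup\T$. Multiplying $q$ by it would decrease $N(q)$, which is impossible. Thus $1/q$ is a product of at most $L$ factors $\big(1-\frac{z-\lambda}{\zeta-\lambda}\big)^{-1}$ with $|\zeta-\lambda|\ge\delta/2$. This gives $|b_i|\le(2L/\delta)^i$ and proves the claim.

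By the rank condition, $I=\sum_{j<k}\bK^jDY_j$ for some matrices $Y_j$. By the Cayley--Hamilton theorem, there are fixed polynomials $u_{ij}$ of degree less than $k$ with $u_{ij}(\bK)=(\bK-\lambda)^iP_\lambda\bK^j$. Put $s_j=q\sum_{i<m}b_iu_{ij}$. Then $\deg s_j<L$ and
\[s_j(\bK)=P_\lambda\bK^j,\qquad N(s_j)\le CL^{m-1}N(q).\]
Since $XP_\lambda=\sum_jXs_j(\bK)DY_j$, the lemma follows from (\ref{eq:expand}).
\end{proof}

\begin{proposition}\label{pr:finite}
Suppose the correlations split, $L\ge k$ and $\tau>0$. Put $\eta=B+\varepsilon_n/\tau$ and $\kappa=\sum_\lambda\kappa_\lambda$. If $\kappa\eta\le1/2$, then for every eigenvalue $\lambda$ of $\bK$,
\[\|(A-\bK)P_\lambda\|\le6(1+\|\bK\|)\,\eta\,\kappa_\lambda .\]
\end{proposition}

\begin{proof}
Write $G_0=\Phi+R_0$ and $G_1=\bK\Phi+R_1$. The $N$-norm of a linear functional on the polynomials of degree less than $L$ is the Euclidean norm of its values on the $p_j$. Apply this to each entry of $q\mapsto\int qU\,d\sigma$ and of $q\mapsto(\hat\bC-\bC)[q]$, and then to the same maps with $zq$ in place of $q$. We obtain $\|R_0\|_F,\|R_1\|_F\le\eta$. Hence
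\[W:=G_1-\bK G_0=R_1-\bK R_0\qquad\text{satisfies}\qquad\|W\|\le(1+\|\bK\|)\eta.\]

Lemma \ref{le:isolate} shows that $\Phi$ has full row rank. Let $S=(\Phi\Phi^*)^{-1/2}$ and $V=S\Phi$, so that $V$ has orthonormal rows. The lemma with $X=S$ gives $\|SP_\lambda\|\le\kappa_\lambda$, and hence $\|S\|\le\kappa$. All singular values of $SG_0=V+SR_0$ are therefore at least $1/2$. In particular $G_0$ has full row rank, and
\[A-\bK=WG_0^\dagger=W(V+SR_0)^*(SG_0G_0^*S)^{-1}S.\]
It follows that
\begin{equation}\label{eq:key}
\|(A-\bK)P_\lambda\|\le4\kappa_\lambda\big(\|WV^*\|+\kappa\eta\|W\|\big)\le6\kappa_\lambda\|W\|.
\end{equation}
\end{proof}

\begin{remark}
If $\bff$ spans an invariant subspace and $E$ avoids its eigenvalues, then $B=0$. With $L$ and $\tau$ fixed, ergodicity alone gives $\eta\to0$, and so $A\to\bK$. This recovers the convergence theorem of \cite{WM} for the observables considered here. Their hypothesis $\mathscr F\subset\operatorname{span}\bg$ makes $D$ itself have rank $k$, which is stronger than our rank condition.
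\end{remark}

\begin{lemma}\label{le:eig}
There is $C_1$, depending only on $\bK$, with the following property. Suppose $\|\Delta P_\lambda\|\le e_\lambda$ for all $\lambda$, where the $e_\lambda>0$ are sufficiently small. Then the number of eigenvalues of $\bK+\Delta$ within $(C_1e_\lambda)^{1/m_\lambda}$ of $\lambda$ equals the algebraic multiplicity of $\lambda$.
\end{lemma}

\begin{proof}
On the circle of this radius about $\lambda$,
\[\|\Delta(z-\bK)^{-1}\|\le\sum_\nu\|\Delta P_\nu\|\,\|(z-\bK)^{-1}P_\nu\|\le\frac{C}{C_1}+C\sum_{\nu\ne\lambda}e_\nu<1,\]
if $C_1$ is large and the $e_\nu$ are small. So no eigenvalue of $\bK+s\Delta$ meets the circle for $0\le s\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:chi}, $\kappa_\lambda=O(n^{-h(\lambda)/2}\log^{2m-2}n)$. Since $h>0$ outside $E$, $\kappa$ decays like a power of $n$. By Lemma \ref{le:eps}, $\eta=o(\log^4n)$ almost surely. Part (i) now follows from Proposition \ref{pr:finite} and Lemma \ref{le:eig}, because $(2m+2)/m\le4$.

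For (ii) we use the first inequality in (\ref{eq:key}). We have $\kappa\eta\|W\|\to0$, so it is enough to bound $\E\|WV^*\|^2$. The part of $W$ that comes from $U$ has norm at most $(1+\|\bK\|)B$. The matrix $V$ is deterministic and its rows are unit vectors. Hence each entry of the sampling part of $R_0V^*$ is a sum of $l$ terms, each an entry of $(\hat\bC-\bC)[q]$ for a deterministic $q$ with $N(q)\le1$. For such $q$ we have $\|q\|_2^2\le\tau^{-2}=n$. By (S$'$), each term has second moment at most $\Gamma$. The same holds for $R_1V^*$, with $zq$ in place of $q$. Thus $\E\|WV^*\|^2\le C$, and Lemma \ref{le:eig} completes the proof.
\end{proof}

\section{Time Delays of a Single Observable}

Now let $y(t)$ be a scalar noisy observable with mean $f$, and let $\hat g(t)$ be a scalar dual observable with mean $g$. For a sensor with i.i.d.\ measurement noise we can take $\hat g(t)=y(t-1)$, so no second sensor is needed. We write $c_j$ and $\hat c_j$ for the correlations, and set
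\[R(z)=\sum_{j\ge0}c_jz^{-j-1}=\langle(z-\K)^{-1}f,g\rangle,\qquad|z|>1.\]

The function $R$ continues meromorphically to the unbounded component of the complement of the essential spectrum of $\K$. Its poles there are eigenvalues of $\K$, which we call \emph{visible}. In this section $m_\lambda$ is the order of the pole. If $\K$ is normal and $\hat g(t)=y(t-1)$, an isolated eigenvalue $\lambda\ne0$ is visible unless $f$ is orthogonal to its eigenspace, and $m_\lambda=1$. The proofs use only the continuation of $R$, so they also apply when its poles are resonances. Throughout, $L=\lceil\log^2n\rceil$ and $\tau=n^{-1/2}$.

\subsection{Unknown Number of Eigenvalues}

Suppose $R$ is meromorphic on a neighborhood of the closure of $\C\setminus E$ and has no pole on $\gamma$. Let $Q_0=\prod(z-\lambda)^{m_\lambda}$, the product being over the poles outside $E$, and let $k_0=\deg Q_0$. Deforming a large circle to $\gamma$ gives
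\begin{equation}\label{eq:res}
c_j=c_j^0+\frac1{2\pi i}\oint_\gamma w^jR(w)\,dw,\qquad c^0_j=\sum_{\lambda\notin E}\operatorname*{Res}_{z=\lambda}z^jR(z).
\end{equation}
A polynomial $Q$ satisfies $c^0[z^jQ]=0$ for all $j\ge0$ exactly when $Q_0$ divides $Q$.

We choose the number of delays by Miller's principle of fewest poles \cite{Miller}. Let
\[\rho_k^2=\min\Big\{\sum_{j<L}|\hat c[p_jQ]|^2:\ Q\text{ monic of degree }k\Big\}.\]
Let $\hat k$ be the least $k\le L$ with $\rho_k\le\log^5n$, or $\hat k=0$ if there is none.

\begin{corollary}\label{co:hankel}
Suppose (S) holds. Almost surely $\hat k=k_0$ for all large $n$. If $k_0\ge1$, then Algorithm 1 applied to $(y(t),\dots,y(t+\hat k-1))^T$ and $\hat g$ converges to the companion matrix of $Q_0$, with the rates of Theorem \ref{th:main}.
\end{corollary}

\begin{proof}
If $k_0=0$, then $\rho_0\le\eta=o(\log^4n)$, and we are done. Otherwise, consider the vector of $k_0$ delays. Its correlations are $(c_j,\dots,c_{j+k_0-1})^T$, and it inherits (S) or (S$'$) from $y$. By (\ref{eq:res}) these correlations have the form (\ref{eq:split}), where $\bK$ is the companion matrix of $Q_0$ and $D=(c^0_0,\dots,c^0_{k_0-1})^T$. A nonzero row vector annihilating every $\bK^jD$ would define a polynomial of degree less than $k_0$ that is divisible by $Q_0$. So the rank condition holds, and Theorem \ref{th:main} applies.

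It remains to identify $\hat k$. We use the notation of Proposition \ref{pr:finite}, with $n$ large. The last row of $W$ is $(\hat c[p_jQ_0])_j$, so $\rho_{k_0}\le\|W\|=o(\log^4n)$. If $Q$ is monic of degree less than $k_0$, let $X\in\C^{1\times k_0}$ be its row of coefficients. Then $\|X\|\ge1$ and
\[\|(\hat c[p_jQ])_j\|=\|XS^{-1}(SG_0)\|\ge\tfrac12\|XS^{-1}\|\ge\frac1{2\kappa}.\]
The right side grows like a power of $n$.
\end{proof}

\subsection{Unknown Essential Spectrum}

Corollary \ref{co:hankel} still requires the set $E$. For discs about the origin we can do without it. We test each point of the plane at every lag, using a statistic of Capon's type \cite{Capon}, and select the lag by a local form of Lepski's rule \cite{Lepski}. Polynomials of degree less than $L$ are identified with their coefficient vectors.

\algrule
Algorithm 2: Adaptive Noise Resistant Hankel Method
\algrule
1: For $0\le s\le L$, form $H_s=(\hat c_{s+i+j})_{0\le i,j<L}$ and
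\[Z_s(z)=\max\{|Q(z)|:\ n\|H_sQ\|^2+\|Q\|_2^2\le1\}
=\big\|(I+nH_s^*H_s)^{-1/2}(1,\bar z,\dots,\bar z^{L-1})^T\big\|.\]
2: Say that $z\in\bar\D$ \emph{passes at lag $s$} if $|z|^sZ_s(z)\le\tau\log^5n$. Let $s(z)$ be the least $s\le L$ such that $z$ passes at all the lags $s,\dots,L$. Put $s(z)=\infty$ if there is none.\\
3: Return the set $\Lambda_n$ of those $z\in\bar\D$ with $s(z)<\infty$ for which

(a) $|z|^{s(z)}\ge\tau\exp(\sqrt{\log n})$, and

(b) $s(z)\le s(z')$ for all $z'\in\bar\D$ with $|z'-z|\le1/\log n$.
\algrule

\begin{theorem}\label{th:adapt}
Suppose (S) holds and $R$ is meromorphic in $|z|>r_*$, where $0\le r_*<1$. For a pole $\lambda$ in this region put $b_\lambda=h_{r_*}(\lambda)/(2m_\lambda)$, with $h_0\equiv1$. Almost surely, for every $r_1\in(r_*,1)$, every $\delta>0$ and all large $n$:
\begin{enumerate}
\item[(i)] each pole $\lambda$ with $|\lambda|\ge r_1$ lies within $n^{-b_\lambda+\delta}$ of a point of $\Lambda_n$;
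\item[(ii)] each $z\in\Lambda_n$ with $|z|\ge r_1$ lies within $n^{-b_\lambda+\delta}$ of such a pole $\lambda$.
\end{enumerate}
The hypotheses hold if $r_*<1$ is the essential spectral radius of $\K$ and $y,\hat g$ have fourth moments.
\end{theorem}

\begin{proof}
The last statement follows from Lemma \ref{le:sampling}. Choose $r\in(r_*,r_1)$ so that $R$ has no pole on $|z|=r$, and so that $h_r(\lambda)>h_{r_*}(\lambda)-\delta$ for the finitely many poles with $|\lambda|\ge r_1$. Use (\ref{eq:res}) with $E=\{|z|\le r\}$, so that $c_j=c^0_j+O(r^j)$. Below, ``pole'' means a root of $Q_0$. Let $s_0=\lceil\log\tau/\log r\rceil$ and $e_j=\hat c_j-c_j^0$. By Lemma \ref{le:eps}, for large $n$ we have $s_0\le L$ and
\begin{equation}\label{eq:tail}
\Big(\sum_{j=s_0}^{3L}|e_j|^2\Big)^{1/2}\le C\tau+\varepsilon_n\le\tau\log^4n.
\end{equation}

First we show that every pole $\lambda$ has $s(\lambda)\le s_0$. Let $u=Q_0/(z-\lambda)$. The only pole of $uR$ outside $E$ is a simple one at $\lambda$, with residue $a\ne0$. Hence $c^0[z^suQ]=a\lambda^sQ(\lambda)$. If $s_0\le s\le L$ and $Q$ is admissible in the definition of $Z_s$, then
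\[|a\lambda^sQ(\lambda)|\le|\hat c[z^suQ]|+|e[z^suQ]|\le\|u\|_2\,\tau+\|u\|_1\,\tau\log^4n.\]
So $\lambda$ passes at lag $s$ when $n$ is large.

Next, (\ref{eq:tail}) gives $\|H_sQ_0\|\le\|Q_0\|_1\tau\log^4n$ for $s_0\le s\le L$. Therefore $Z_s(z)\ge|Q_0(z)|/(C\log^4n)$, and every $z$ that passes at such a lag satisfies
\begin{equation}\label{eq:pass}
|z|^s\,|Q_0(z)|\le C\tau\log^9n.
\end{equation}
Suppose that $s(z)\le s_0$ and that $|z-\lambda|\le2/\log n$ for a pole $\lambda$. Since $s_0=O(\log n)$, we have $|z|^{s_0}\ge C^{-1}|\lambda|^{s_0}$. Together with the definition of $s_0$ and (\ref{eq:pass}), this yields
\begin{equation}\label{eq:close}
|z|^{s_0}\ge C^{-1}\tau^{1-h_r(\lambda)},\qquad|z-\lambda|^{m_\lambda}\le C\tau^{h_r(\lambda)}\log^9n.
\end{equation}

To prove (i), let $z$ minimize the integer valued function $s(\cdot)$ over the points of $\bar\D$ within $2/\log n$ of $\lambda$. Then $s(z)\le s(\lambda)\le s_0$, so (\ref{eq:close}) holds. Its first inequality gives condition (a) of the algorithm. Its second gives $|z-\lambda|\le1/\log n$, and hence condition (b). So $z\in\Lambda_n$, and the second inequality is the required bound.

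To prove (ii), let $z\in\Lambda_n$ with $|z|\ge r_1$. Apply (\ref{eq:pass}) at the lag $\max(s(z),s_0)$. Using condition (a), we get
\[|Q_0(z)|\le C\log^9n\cdot\max\big(e^{-\sqrt{\log n}},\,\tau^{h_r(r_1)}\big).\]
The right side tends to zero faster than any power of $1/\log n$. So for large $n$ there is a pole $\lambda$ within $1/\log n$ of $z$. Since there are only finitely many poles, $|\lambda|\ge r_1$ for large $n$. Condition (b) gives $s(z)\le s(\lambda)\le s_0$, and (\ref{eq:close}) applies again.
\end{proof}

\section{Optimality of the Rate}

Fix $\lambda_0\in\D\setminus E$ with $\lambda_0\ne0$, and a closed disc $J\subset\D\setminus E$ centered at $\lambda_0$. Let $\mathscr C$ be the class of systems observed through a scalar signal $y(t)$ with i.i.d.\ measurement noise, for which, taking $\hat g(t)=y(t-1)$,
\begin{itemize}
\item the correlations split with $k=1$, $\bK=\lambda\in J$, $|D|\ge|\lambda_0|/2$, and bound $B$;
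\item (S$'$) holds with constant $\Gamma$.
\end{itemize}
We write $\Pr$ for the law of a system in $\mathscr C$ and $\lambda$ for its eigenvalue.

\begin{theorem}\label{th:lower}
Let $B>0$, and let $\Gamma$ be sufficiently large in terms of $\lambda_0$ and $E$. The output $A_n$ in Theorem \ref{th:main} satisfies
\[\lim_{x\to\infty}\limsup_{n\to\infty}\ \sup_{\mathscr C}\ \Pr\big(|A_n-\lambda|>x\,n^{-h(\lambda)/2}\big)=0.\]
Conversely, there is $x_0>0$ such that, for large $n$, every estimator $\hat\lambda$ based on $2n$ consecutive samples satisfies
\[\sup_{\mathscr C}\ \Pr\big(|\hat\lambda-\lambda|\ge x_0\,n^{-h(\lambda)/2}\big)\ge\tfrac14 .\]
The lower bound already holds among the finite dimensional linear Gaussian systems in $\mathscr C$.
\end{theorem}

\begin{proof}
For $k=l=1$ we can take $C_0=1/|D|$ in Lemma \ref{le:isolate}. All constants in the proof of Theorem \ref{th:main}(ii) are then uniform over $\mathscr C$, which proves the first claim.

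For the second we build two systems that the data cannot distinguish, following Le Cam's two point method \cite{Tsybakov}. Let $\tau=n^{-1/2}$ and let $\delta\in(0,1)$ be a small constant. The constants $C$ below depend only on $\lambda_0$ and $E$, and $n$ is large.

\emph{Moving the eigenvalue.} By Lemma \ref{le:chi}(a), there is $\chi=\tau^{h(\lambda_0)}/C$ such that $\chi|q(\lambda_0)|\le N(q)$ for all polynomials $q$. The Riesz representation theorem in $L^2(\sigma)\oplus\ell^2$ gives $u$ and $v$, each of norm at most $1$, with
\[\chi\,q(\lambda_0)=\int qu\,d\sigma+\tau\sum_iq_iv_i .\]
Let $\lambda_1=\lambda_0+\delta\chi$, and apply this identity to $q=(z^j-\lambda_1^j)/(z-\lambda_1)$. With $u_1=-\delta u/(w-\lambda_1)$ and $a=1-\int u_1\,d\sigma$, the result is
\begin{equation}\label{eq:move}
a\lambda_1^j+\int w^ju_1\,d\sigma-\lambda_0^j=\delta\tau\sum_{i<j}v_i\lambda_1^{j-1-i},\qquad j\ge0.
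\end{equation}
Here $\|u_1\|_\sigma\le C\delta$ and $|a-1|\le C\delta$. By Young's inequality, the right side has $\ell^2$ norm at most $C\delta\tau$.

\emph{Reduction to finite dimension.} Let $\mathcal P$ be the closure of the polynomials in $L^2(\sigma)$. By Cauchy's formula, evaluation at an interior point of $E$ is a bounded functional on $\mathcal P$. Suppose $\varphi\in\mathcal P$ is annihilated by all of these functionals. Then the Cauchy transform of $\varphi\,dw$ vanishes inside $E$. It also vanishes outside $E$, since this is true for polynomials. A measure whose Cauchy transform vanishes almost everywhere in the plane is zero, so $\varphi=0$. The evaluations therefore span a dense subspace of $\mathcal P^*$.

Choose finitely many points $w_i$ in the interior of $E$ and numbers $b_i$ such that, for all polynomials $q$,
\[\sum_ib_iq(w_i)=\int qu_2\,d\sigma\qquad\text{with}\qquad\|u_2-u_1\|_\sigma\le\delta\tau.\]
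Define $\psi^0_j=\lambda_0^j$ and $\psi^1_j=a\lambda_1^j+\sum_ib_iw_i^j$. By (\ref{eq:move}), there is a fixed $\rho<1$ such that
\begin{equation}\label{eq:psi}
\|\psi^1-\psi^0\|_{\ell^2}\le C\delta\tau,\qquad|\psi^0_j|+|\psi^1_j|\le C\rho^j.
\end{equation}

\emph{The two systems.} Let $e_t$ and $\xi_t$ be independent standard circular complex Gaussian variables. System $0$ is $x_{t+1}=\lambda_0x_t+e_{t+1}$ with $y(t)=x_t+\xi_t$. System $1$ is
\[x^{(0)}_{t+1}=\lambda_1x^{(0)}_t+e_{t+1},\qquad x^{(i)}_{t+1}=w_ix^{(i)}_t+e_{t+1},\qquad y(t)=ax_t^{(0)}+\sum_ib_ix_t^{(i)}+\xi_t.\]
In system $\iota\in\{0,1\}$, the number $\lambda_\iota$ is a Koopman eigenvalue and $y(t)=\sum_j\psi^\iota_je_{t-j}+\xi_t$. Let $\Psi(z)=\sum_j\overline{\psi^1_j}\,z^j$. In system $1$,
\[c_j=\sum_i\psi^1_{i+j+1}\overline{\psi^1_i}=\lambda_1^j\,a\lambda_1\Psi(\lambda_1)+\int w^j\,w\Psi(w)u_2(w)\,d\sigma.\]
By (\ref{eq:psi}), this is a splitting with $\|U\|_\sigma\le C\delta$ and $D=\lambda_0/(1-|\lambda_0|^2)+O(\delta)$. System $0$ splits with $U=0$ and $D=\lambda_0/(1-|\lambda_0|^2)$. In both systems the fourth cumulants vanish and the covariances are uniformly summable, so Lemma \ref{le:sampling}(b) gives (S$'$). Both systems thus belong to $\mathscr C$ when $\delta$ is small.

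\emph{Comparison of the laws.} Let $\Sigma_0,\Sigma_1\ge I$ be the covariance matrices of $2n$ samples. They are Toeplitz matrices with symbols $1+|\sum_j\psi_j^\iota z^j|^2$. By (\ref{eq:psi}), the symbols differ by at most $C\delta\tau$ in $L^2(\T)$. Hence $\|\Sigma_1-\Sigma_0\|_F^2\le Cn\delta^2\tau^2=C\delta^2$. The sum of the two Kullback--Leibler divergences between the laws is
\[\operatorname{tr}\big(\Sigma_0^{-1}(\Sigma_1-\Sigma_0)\Sigma_1^{-1}(\Sigma_1-\Sigma_0)\big)\le\|\Sigma_1-\Sigma_0\|_F^2\le C\delta^2.\]
For small $\delta$, Pinsker's inequality bounds the total variation distance by $1/2$. So in at least one of the two systems, $\hat\lambda$ has error at least $\delta\chi/2$ with probability at least $1/4$. Finally, $|h(\lambda_1)-h(\lambda_0)|\le C\chi=o(1/\log n)$. Thus $\chi$ is comparable to $n^{-h(\lambda_\iota)/2}$ for both values of $\iota$.
\end{proof}

In both systems the observable lies in a finite dimensional invariant subspace. So even in the setting of \cite{WM}, the rate $n^{-1/2}$ cannot hold uniformly in the dimension of that subspace.

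\section{Examples}

\subsection{Random Rotation with a Binary Sensor}

Consider the rotation $x_{t+1}=x_t+\pi_t \pmod{2\pi}$ with $\pi_t$ uniform on $[0,1]$, which is the first example of \cite{WM}. Its Koopman operator $\K_0$ is compact and normal. The eigenfunctions are $e^{ipx}$, with eigenvalues
\[\lambda_0=1,\qquad\lambda_p=\frac{e^{ip}-1}{ip}\quad(p\ne0).\]
Let $f$ be the indicator of a half circle, measured with Gaussian noise, and let $\hat g(t)=y(t-1)$. No finite dimensional invariant subspace contains $f$. The visible eigenvalues are $\lambda_0$ and the $\lambda_p$ with $p$ odd. Theorem \ref{th:adapt} applies with $r_*=0$, so Algorithm 2 finds each of them with error at most $n^{-1/2+o(1)}$. In the same way it recovers $\alpha,\alpha^3,\dots$ in the first example of Section \ref{se:fail}.

\subsection{A Rotation that Sticks}

Now let the state stay where it is with probability $1/2$ at each step. Then $\K=(I+\K_0)/2$ is not compact, and its essential spectrum is $\{1/2\}$. With the same sensor, the eigenvalue $(1+\lambda_5)/2$ is visible but has modulus about $0.41$. It lies inside every disc about the origin that contains the essential spectrum.

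Take instead $E=\{|2z-1|\le\rho|2-z|\}$, with $\rho<1$ chosen so that $\gamma$ contains no eigenvalue. Then
\[h(z)=1-\frac{\log|(2z-1)/(2-z)|}{\log\rho}.\]
Corollary \ref{co:hankel} recovers every visible eigenvalue outside $E$. As $\rho\to0$, each visible eigenvalue is eventually included, and its exponent $h/2$ tends to $1/2$.

\section{Conclusions}

Noise resistant DMD does not need observables that span an invariant subspace. Once the delays of the dual observable are weighted, one noisy trajectory determines the visible eigenvalues that lie outside the rest of the spectrum. For a simple eigenvalue the error is of order $n^{-h(\lambda)/2}$, and no method can improve this order. The number of eigenvalues and the essential spectral radius need not be known in advance.

Several questions remain. Our lower bound concerns simple eigenvalues and complex valued observables, and we have not shown that the exponent for Jordan blocks is sharp. We estimate eigenvalues and modes, but not eigenfunctions. Finally, the logarithmic thresholds in Section 5 were chosen for the asymptotic proofs. They would need calibration at practical sample sizes, and we have not tested the algorithms numerically.

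\end{document}
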